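\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Dt}{\mathbf{D}_t}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}

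\title{A short proof of the a priori estimates\\ for water waves with emerging bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of de Poyferr\'e's a priori estimates for the beach problem, in every dimension, with vorticity, and for the whole range of Sobolev exponents and contact angles. The square of the Taylor coefficient solves a self-adjoint wave equation, whose fractional energies are compared at different times by interpolation. No commutator with a fractional power of the Dirichlet to Neumann operator is needed, and the curvature of the surface is never used.
\end{abstract}

\section{Introduction}

Let $\cO\subset\R^n$, $n\geq2$, be a smooth domain with boundary $\cM$. At time $t$ a liquid occupies a bounded connected open set $\Omega_t\subset\cO$. Its boundary consists of a free surface $\cS_t$, with outer unit normal $N$, and a wetted bottom $\cB_t\subset\cM$, with outer unit normal $\nu$. These two faces meet transversally along the water line, at an interior angle $\omega$. The velocity $v$ and the pressure $p$ satisfy
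\begin{equation}\tag{E}\label{E}
\Dt v=-\nabla p-ge_n,\qquad \dive v=0\qquad\text{in }\Omega_t,
\end{equation}
where $\Dt=\partial_t+v\cdot\nabla$ and $g\geq0$, together with
\begin{equation}\tag{BC}\label{BC}
\cS_t\text{ moves with }v,\qquad p=0\text{ on }\cS_t,\qquad v\cdot\nu=0\text{ on }\cB_t.
\end{equation}
The Taylor coefficient is the function $a=-\partial_Np$ on $\cS_t$.

Without a water line, the local theory for large data in Sobolev spaces goes back to Wu \cite{Wu2,Wu3}. For rotational flows we mention Christodoulou and Lindblad \cite{CL}, Shatah and Zeng \cite{SZ}, and Ifrim, Pineau, Tataru and Taylor \cite{IPTT}. With a water line, a priori estimates for \eqref{E}--\eqref{BC} were obtained by de Poyferr\'e \cite{dP}. The later works known to us treat different problems: flows with surface tension \cite{MW1,MW2,HLW}, fixed contact points without gravity \cite{Ming}, linear waves \cite{LaMi}, and fixed domains with corners \cite{Guo}. We know of no second proof of the main theorem of \cite{dP}. Our purpose is to give a simpler one.

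\begin{thm}\label{thm:main}
Let $1+\frac n2<s<\frac12+\frac{\pi}{2\overline\omega}$. Let $(\cS_t,v)$ be a solution of \eqref{E}--\eqref{BC}, both unknowns being of class $C^0_tH^s\cap C^1_tH^{s-1}$, such that at all times
\[
0<\underline\omega\leq\omega\leq\overline\omega,\qquad a\geq a_0>0.
\]
There are an energy $E(t)=E(\Omega_t,v(t))$ and a time $T>0$ such that, for $0\leq t\leq T$,
\[
\|\cS_t\|_{H^s}^2+\|v(t)\|^2_{H^s(\Omega_t)}\leq C\big(1+E(t)\big),\qquad
E(t)\leq E(0)+C\int_0^t\big(1+E(t')\big)^{3/2}\dd t'.
\]
The constant $C$ depends only on $s,a_0,\underline\omega,\overline\omega$ and on a neighborhood of the initial data in $H^{s-\frac12}\times H^{s-\frac12}$. The time $T$, and a bound for $E(0)$, depend in addition only on the $H^s$ norms of the initial data.
\end{thm}

Here $\cO$ and $g$ are regarded as fixed. The neighborhood is described in Section~\ref{sec:coord}, and Propositions~\ref{prop:control} and~\ref{prop:evol} are the precise form of the theorem. The solutions of class $C^2_tH^s$ considered in \cite{dP} are included. Our energy differs from the one in \cite{dP}, but it controls the same norms.

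Four things shorten the proof. First, we take $a^2/2$ as the unknown. Its equation follows from the exact identity \eqref{eq:key}, without differentiating the normal. Second, if $\cN$ is the Dirichlet to Neumann operator, we build the energy from the powers of $1+a\cN$, which is self-adjoint for the measure $\dd S/a$. The time dependence of the resulting norms is elementary at half-integer orders. There is half a derivative to spare, so interpolation gives the order we need. Third, the slope of the surface is read off from $\nabla p$. This removes the elliptic equations for the curvatures of the surface and of the water line. Fourth, regularity at the corner is obtained from a Fourier series in the angle and Young's inequality, in place of meromorphic families of operators.

Section~\ref{sec:geom} contains the algebraic identities, and Section~\ref{sec:analysis} the elliptic theory. The wave equation is derived in Section~\ref{sec:quasi}, and the energy is studied in Section~\ref{sec:energy}. We use no result of \cite{dP}, and we quote no regularity theorem for boundary value problems at corners or edges.

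Several ideas are borrowed. The overall strategy is that of \cite{dP}, which builds on \cite{SZ}: differentiate in time to get a wave equation for the Taylor coefficient, and recover the unknowns from div-curl systems, pulling vector fields back componentwise. The weight $1/a$ appears in the energies of \cite{Wu3,IPTT}, and the use of the pressure to measure the regularity of the surface in \cite{CL,IPTT}. Time-dependent norms are a device of Kato \cite{Kato}. The variational Dirichlet to Neumann operator of a fixed corner domain is studied in \cite{LaMi}. Finally, Lemma~\ref{lem:model} belongs to the theory of Kondrat'ev \cite{Ko} and Dauge \cite{Dauge}, and our proof is an elementary special case of their method.

\section{Geometry of the problem}\label{sec:geom}

The time derivatives in this section are taken formally. They are justified in Section~\ref{sec:quasi}. We write $Dw=(\partial_kw_i)_{i,k}$ and $\curl w=Dw-Dw^T$. The outer normal of either face is denoted by $\nn$, and $w^\top$ is the part of $w$ tangent to the free surface.

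\subsection{Lagrangian formulation}

Fix a time $t_0$, and let $X_t$ be the flow of $v$ with $X_{t_0}=\Id$. It preserves volume and maps $\Omega_{t_0},\cS_{t_0},\cB_{t_0}$ onto $\Omega_t,\cS_t,\cB_t$. Put $\tilde u=u\circ X$, so that $\partial_t\tilde u=\widetilde{\Dt u}$, and
\[
\gamma=(DX^TDX)^{-1},\qquad j=(\nn\cdot\gamma\nn)^{1/2}.
\]
Then $j$ is the Jacobian of $X$ on $\partial\Omega_{t_0}$, and
\begin{equation}\label{eq:pull}
\int_{\Omega_t}\nabla u\cdot\nabla\varphi=\int_{\Omega_{t_0}}\gamma\nabla\tilde u\cdot\nabla\tilde\varphi,\qquad
\widetilde{\Delta u}=\dive(\gamma\nabla\tilde u),\qquad
j\,\widetilde{\partial_\nn u}=\nn\cdot\gamma\nabla\tilde u.
\end{equation}
Since $\tilde p$ vanishes on $\cS_{t_0}$, the last formula gives
\begin{equation}\label{eq:alpha}
\alpha:=-\partial_N\tilde p=\tilde a/j.
\end{equation}
Thus the measure $\dd S/a$ on $\cS_t$ pulls back to $\dd S/\alpha$ on $\cS_{t_0}$.

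\subsection{The linearized equation}

Set $G=\nabla p$, $P=\Dt p$ and $W=\Dt G$. The commutation rule $\Dt Dw=D\Dt w-Dw\,Dv$ and \eqref{E} give
\begin{equation}\label{eq:comm}
\Dt Dv=-DG-(Dv)^2,\qquad W=\nabla P-Dv^TG.
\end{equation}
Fix $\zeta\in C_c^\infty(\R^n)$ with $\zeta=0$ and $\nabla\zeta=\nu$ on the part of $\cM$ under consideration. Particles on the bottom stay there, so $\Dt^2\zeta=\Dt^3\zeta=0$ on $\cB_t$. These relations, the trace of the first identity in \eqref{eq:comm}, and its material derivative yield
\begin{align}
\dive G&=-\tr (Dv)^2,& p|_{\cS_t}&=0,& G\cdot\nu|_{\cB_t}&=b_0,\label{eq:p}\\
\dive W&=\Theta,& P|_{\cS_t}&=0,& W\cdot\nu|_{\cB_t}&=b_1,\label{eq:P}
\end{align}
where
\begin{gather*}
\Theta=3\tr(Dv\,DG)+2\tr(Dv)^3,\\
b_0=D^2\zeta(v,v)-ge_n\cdot\nabla\zeta,\qquad
b_1=D^3\zeta(v,v,v)-3D^2\zeta(v,G+ge_n).
\end{gather*}
Now apply $\Dt$ to the second identity in \eqref{eq:comm}:
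\[
\Dt W=\nabla\Dt P-Dv^T\nabla P+DG\,G+(Dv^T)^2G-Dv^TW.
\]
On substituting $\nabla P=W+Dv^TG$, the terms quadratic in $Dv$ cancel, and we get
\begin{equation}\label{eq:key}
\Dt W=\nabla q-2Dv^TW,\qquad q:=\Dt P+\tfrac12|G|^2.
\end{equation}
On $\cS_t$ we have $G=-aN$, $q=a^2/2$ and $\Dt q=G\cdot W$. Up to lower order terms, \eqref{eq:key} therefore says that $\Dt^2q+a\,\partial_Nq=0$ there.

\section{Analysis on moving domains}\label{sec:analysis}

\subsection{Surface and internal coordinates}\label{sec:coord}

We parametrize surfaces as in \cite{dP}. Let $\Omega_*$ be a reference domain whose free surface $\cS_*$ is smooth and transverse to $\cM$. By a partition of unity, choose a smooth compactly supported vector field $Z$ on $\R^n$, tangent to $\cM$ and transverse to $\cS_*$. Let $\phi(x,z)$ be its flow at time $z$. For small $\delta>0$, let $\Lambda_*$ be the set of surfaces
\[
\cS=\{\phi(x,\eta(x)):x\in\cS_*\},\qquad \|\eta\|_{H^{s-1/2}(\cS_*)}<\delta,
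\]
and put $\|\cS\|_{H^s}=\|\eta\|_{H^s(\cS_*)}$. Extend $\eta$ to $\bar\eta$ by a fixed linear operator, bounded from $H^{m-\frac12}(\cS_*)$ to $H^m(\R^n)$ for $m=s$ and $m=s+\frac12$, and set
\[
\Phi(x)=\phi(x,\bar\eta(x)).
\]
We take $\delta$ so small that $\Phi-\Id$ is small in $H^s\subset C^1$. Then $\Phi$ is a diffeomorphism of $\R^n$ which preserves $\cM$ and maps $\Omega_*$ onto the fluid domain $\Omega$. If $\eta\in H^s$, then $\Phi-\Id\in H^{s+\frac12}$, with a bound depending on $\|\eta\|_{H^s}$.

Any $H^s$ surface transverse to $\cM$ lies in such a set, with $\|\eta\|_{H^{s-1/2}}\leq\delta/2$. Indeed, write it as a graph over some smooth surface, and take for $\cS_*$ the graph of a smooth approximation. These approximations are bounded in $H^s$, so the same $\delta$ serves for all of them.

From now on all surfaces belong to $\Lambda_*$ and have angles in $[\underline\omega,\overline\omega]$, and $s$ is as in Theorem~\ref{thm:main}. We also fix $A>0$, which will bound $v$ in $H^{s-\frac12}$. \emph{The constants $C$, $c$, and those implicit in $\lesssim$, depend only on $\cO,g,s,\Lambda_*,A,a_0,\underline\omega,\overline\omega$ and on the Sobolev indices involved.}

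We denote by $\|u\|_r$ the norm of $H^r(\Omega)$, that is, the least $H^r(\R^n)$ norm of an extension. We denote by $|u|_\tau$ the $H^\tau$ norm on a face, defined through $\Phi$. For $\tau>0$, $H^{-\tau}$ means the dual of $H^\tau$. Besides trace theorems, and elliptic regularity in the interior and at a flat boundary, we use the following standard facts.

\begin{itemize}
\item[(S1)] In dimension $k$, $H^{r_1}\cdot H^{r_2}\subset H^r$ if $0\leq r\leq\min(r_1,r_2)$ and $r<r_1+r_2-\frac k2$. On a bounded domain, $\|F(u)\|_r\leq C(F,\|u\|_{L^\infty})(1+\|u\|_r)$ for smooth $F$ and $r\geq0$. See \cite[Ch.~2]{BCD}.

\item[(S2)] Let $m>1+\frac n2$ and $0\leq r\leq m$. The diffeomorphisms in $\Id+H^m(\R^n)$ form a topological group, which acts continuously on $H^r$. Composition with such a map, or with its inverse, is bounded on $H^r$ in terms of its $H^m$ distance to $\Id$ and a lower bound for its Jacobian \cite{IKT}. The flow of a field in $C^0_tH^m$ belongs to $\Id+C^1_tH^m$ \cite[\S4]{BV}.

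\item[(S3)] Let $0\leq r\leq s$ and $\|V(t)\|_{H^s(\R^n)}\leq M$. The solution of $\partial_tu+V\cdot\nabla u=F$ on $\R^n$ satisfies $\|u(t')\|_r\leq e^{CM|t'-t|}\big(\|u(t)\|_r+|t'-t|\sup\|F\|_r\big)$. See \cite[Ch.~3]{BCD}.

\item[(S4)] The Sobolev spaces, with our convention for negative indices, form an interpolation scale. If $L\geq1$ is self-adjoint on a Hilbert space $H$, then $[H,D(L^\ell)]_\theta=D(L^{\theta\ell})$ \emph{with equal norms}. See \cite[Ch.~1]{LM} and \cite{CHM}.
\end{itemize}

By (S2), the trace, lifting, extension, product and Poincar\'e inequalities of $\Omega_*$ hold on $\Omega$ with uniform constants, up to the level $H^s(\Omega)$. Also $|N|_{s-\frac32}\leq C$ and $|Z\cdot N|\geq c$.

\subsection{Elliptic regularity}

We treat two sets of boundary conditions together:
\begin{align*}
&\text{(D)}\qquad u=0\text{ on }\cS,\quad \partial_\nn u=h\text{ on }\Sigma:=\cB, &&\lambda(\omega):=\pi/(2\omega);\\
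&\text{(N)}\qquad \partial_\nn u=h\text{ on }\Sigma:=\cS\sqcup\cB, &&\lambda(\omega):=\pi/\omega.
\end{align*}
In case (N) the data on the two faces are unrelated. Let $\cV$ be $H^1$ in case (N), and the subspace of $H^1$ vanishing on $\cS$ in case (D). A weak solution of $\Delta u=F$ is a function $u\in\cV$ with $\int(\nabla u\cdot\nabla\varphi+F\varphi)=\int_\Sigma h\varphi$ for all $\varphi\in\cV$.

\begin{thm}\label{thm:ell}
Let $2\leq r\leq s$, $F\in H^{r-2}(\Omega)$ and $h\in H^{r-\frac32}(\Sigma)$. In both cases, every weak solution belongs to $H^r(\Omega)$, and
\[
\|u\|_r\lesssim\|F\|_{r-2}+|h|_{r-\frac32}+\|u\|_1.
\]
In case (D) there is exactly one weak solution, and the last term may be omitted. If $\eta\in H^s$, the same holds for $r=s+\frac12$, with a constant which also depends on $|\eta|_s$.
\end{thm}

\paragraph{Model operator.}
Let $\Gamma=\{0<\theta<\omega\}$ in polar coordinates $(\rho,\theta)$, with $\omega<\pi/2$. Consider the wedge $\cK=\R^{n-2}\times\Gamma$, with faces $\cS=\{\theta=0\}$ and $\cB=\{\theta=\omega\}$.

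\begin{lem}\label{lem:model}
If $2\leq r<1+\lambda(\omega)$, the map $u\mapsto(u-\Delta u,\partial_\nn u|_\Sigma)$ is an isomorphism from $\cV\cap H^r(\cK)$ onto $H^{r-2}(\cK)\times H^{r-\frac32}(\Sigma)$. The norm of its inverse is locally bounded in $\omega$.
\end{lem}

We use Hardy's inequality in its dyadic form \cite[Appendix~A]{Dauge}. Let $F$ be a function on a half-line ($d=1$) or a sector ($d=2$), supported in $\rho\leq\frac12$. Let $\tau>0$, with $\tau-\frac d2$ not an integer. Then
\begin{equation}\label{eq:hardy}
\sum_{i\geq0}2^{i(2\tau-d)}\|F(2^{-i}\cdot)\|^2_{H^\tau(1/8<\rho<1)}<\infty
\end{equation}
if and only if $F\in H^\tau$ and its derivatives of order less than $\tau-\frac d2$ vanish at the origin. We then call $F$ \emph{$\tau$-flat}. In particular, this implies $\rho^{-\tau}F\in L^2$.

\begin{proof}
By Lax--Milgram there is a unique weak solution, and the solution operator is bounded from $H^{-1}\times H^{-\frac12}$ to $H^1$. Interpolating with this bound, we may assume that $r>2$ is not an integer. We begin with $n=2$. By the closed graph theorem it suffices to show that $u\in H^r$. The classical local estimates give this outside any neighborhood of the vertex. By induction on $\lfloor r\rfloor$ we may assume that $u\in H^{r-2}$, so that $F:=\Delta u\in H^{r-2}$.

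Let $\psi_k$ be the normalized eigenfunctions of $-\partial_\theta^2$ on $(0,\omega)$ under the homogeneous boundary conditions, with eigenvalues $\lambda_k^2$, $k\geq0$. They are uniformly bounded. We have $\lambda_k=(k+\frac12)\pi/\omega$ in case (D), and $\lambda_k=k\pi/\omega$ in case (N). With $\sigma=r-1$, the hypothesis says that no $\lambda_k$ lies in $(0,\sigma]$.

\emph{Step 1: flat data.} Let $1\leq l<\sigma$ be an integer. Send a homogeneous polynomial of degree $l$ to its Laplacian and its two boundary data. This is a linear map between spaces of dimensions $l+1$ and $(l-1)+2$. It is injective because $l$ is not one of the $\lambda_k$, so it is onto. We can therefore remove the Taylor polynomials of $F$ and $h$, which have degrees less than $r-3$ and $r-2$, by subtracting from $u$ a polynomial, vanishing on $\cS$ in case (D). After a radial cutoff, $u$ is supported in $\rho\leq\frac12$, $F$ is $(r-2)$-flat and $h$ is $(r-\frac32)$-flat.

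\emph{Step 2: decay.} Put $y=\log\rho$ and $u=\sum u_k(y)\psi_k(\theta)$. Since $\nabla u\in L^2$, both $u_k'$ and $\lambda_ku_k$ belong to $L^2(\R)$. Testing the equation with functions $\varphi(y)\psi_k(\theta)$ gives
\[
u_k''-\lambda_k^2u_k=F_k,\qquad |F_k|\lesssim\Xi:=\rho^2\|F(\rho,\cdot)\|_{L^2(0,\omega)}+\rho|h(\rho)|.
\]
By flatness, $e^{-\sigma y}\Xi\in L^2(\R)$. If $\lambda_k>0$, the only solution in $L^2$ is $u_k=-(2\lambda_k)^{-1}e^{-\lambda_k|y|}*F_k$. Young's inequality gives
\[
\|e^{-\sigma y}u_k\|_{L^2}\lesssim(\lambda_k^2-\sigma^2)^{-1}\|e^{-\sigma y}\Xi\|_{L^2},
\]
which is summable in $k$. If $\lambda_0=0$, the condition $u_0'\in L^2$ shows that $u_0$ is a constant plus $y_+*F_0$. The second term obeys the same bound, with the factor $\sigma^{-2}$. Hence $\rho^{-r}(u-c_0)\in L^2(\Gamma)$ for some constant $c_0$, which is $0$ in case (D).

\emph{Step 3: regularity.} Apply the classical estimate
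\[
\|w\|_{H^r(1/8<\rho<1)}\lesssim\|\Delta w\|_{r-2}+|\partial_\nn w|_{r-\frac32}+\|w\|_0,
\]
where the right-hand norms are taken over $\frac1{16}<\rho<2$, to $w=(u-c_0)(2^{-i}\cdot)$. Square, multiply by $2^{i(2r-2)}$ and sum. The right side converges by Steps 1 and 2. By \eqref{eq:hardy}, $u-c_0$ is $H^r$ near the vertex. This settles the case $n=2$.

\emph{Step 4: the edge.} For $n\geq3$, take the Fourier transform along $\R^{n-2}$ and set $u_\xi=\hat u(\xi,\cdot/\langle\xi\rangle)$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. If $u$ has data $(F,h)$, then $u_\xi$ solves the plane problem with data $(\langle\xi\rangle^{-2}F_\xi,\langle\xi\rangle^{-1}h_\xi)$. By Plancherel's theorem,
\[
\|u\|_\tau^2\simeq\int\langle\xi\rangle^{2\tau-2}\|u_\xi\|_\tau^2\dd\xi,\qquad
|h|_\tau^2\simeq\int\langle\xi\rangle^{2\tau-1}|h_\xi|_\tau^2\dd\xi.
\]
It remains to integrate the square of the plane estimate against $\langle\xi\rangle^{2r-2}\dd\xi$.

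Finally, wedges with nearby angles differ by a linear map close to the identity. The corresponding operators are small perturbations of each other, which gives the local bound in $\omega$.
\end{proof}

\paragraph{Full operator.}
We describe a localization that will be used twice. Let $m=s$, or $m=s+\frac12$ if constants may depend on $|\eta|_s$. Fix $x_*\in\overline{\Omega_*}$, and let $\cK$ be the tangent cone of $\Omega$ at $\Phi(x_*)$. It is $\R^n$, a half-space, or a wedge with angle in $[\underline\omega,\overline\omega]$. In the first two cases Lemma~\ref{lem:model} is classical, for every $r\geq2$. Composing $\Phi$ with a smooth chart of $\Omega_*$ and a linear map, we get a local diffeomorphism $\Psi$ from $\cK$ to $\Omega$, bounded in $H^m$, with $\Psi(0)=\Phi(x_*)$ and $D\Psi(0)=I$. For a function $u$ on $\Omega$, set
\[
U=\chi\cdot\big(u\circ\Psi(\eps\,\cdot)\big),
\]
where $\chi$ is a cutoff supported in the unit ball $B_1$ and equal to $1$ on $B_{1/2}$. If a coefficient $b$ is bounded in $H^\tau$ with $\tau>n/2$, then, uniformly,
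\begin{equation}\label{eq:dil}
\|b(\eps\,\cdot)-b(0)\|_{H^\tau(B_2)}\longrightarrow0\qquad\text{as }\eps\to0.
\end{equation}
Indeed, $b$ is H\"older continuous, and its top order seminorm is multiplied by $\eps^{\tau-n/2}$. The value of $\eps$ chosen below thus depends on $x_*$ but not on the surface. So finitely many points $x_*$, the same for all surfaces, suffice to cover $\overline\Omega$.

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
Let $2\leq r\leq m$, so that $r-1\leq s-\frac12<\lambda(\overline\omega)$. It is enough to prove the result assuming $u\in H^{r-1}$, with $\|u\|_{r-1}$ in place of $\|u\|_1$, and to iterate starting from $r=2$.

The function $U$ is a weak solution on $\cK$ of a problem
\[
U-\dive(\gamma\nabla U)=F',\qquad \nn\cdot\gamma\nabla U=h'\text{ on }\Sigma.
\]
On $B_1$, $\gamma$ is the dilate of $\det D\Psi\,(D\Psi^TD\Psi)^{-1}$. By \eqref{eq:dil} we can extend it so that $\gamma-I$ is as small as we wish in $H^{m-1}$. The commutators with $\chi$ are of lower order, so by (S1)
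\[
\|F'\|_{r-2}+|h'|_{r-\frac32}\leq C_\eps\big(\|F\|_{r-2}+|h|_{r-\frac32}+\|u\|_{r-1}\big).
\]
For small $\eps$, this problem is a small perturbation of the isomorphism of Lemma~\ref{lem:model}. It therefore has a solution in $H^r$, with the corresponding bound. It is also coercive on $\cV$, so this solution is $U$. Summing over the cover gives the estimate. The additional assertions in case (D) follow from Poincar\'e's inequality and Lax--Milgram.
\end{proof}

\subsection{The Dirichlet to Neumann operator}

In view of \eqref{eq:pull} and \eqref{eq:alpha}, we work on one domain $\Omega$ and let the coefficients vary. A \emph{pair} $(\alpha,\gamma)$ consists of a function on $\cS$ and a symmetric matrix on $\Omega$ such that
\[
\alpha\geq C_0^{-1},\qquad|\alpha|_{s-\frac32}\leq C_0,\qquad\|\gamma-I\|_{s-1}\leq c.
\]
Here $C_0$ is a given constant of the kind fixed in Section~\ref{sec:coord}, and $c$ is small in terms of it. By (S1), multiplication by $\alpha^{\pm1}$ is bounded on $H^\tau(\cS)$ for $|\tau|\leq s-\frac32$.

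For $f\in H^{\frac12}(\cS)$, let $\cH_\gamma f$ minimize $\int_\Omega\gamma\nabla u\cdot\nabla u$ among the functions with trace $f$ on $\cS$. Define $\cN_\gamma f\in H^{-\frac12}(\cS)$ by
\[
\langle\cN_\gamma f,\varphi|_\cS\rangle=\int_\Omega\gamma\nabla\cH_\gamma f\cdot\nabla\varphi,\qquad\varphi\in H^1(\Omega).
\]
We drop the index when $\gamma=I$. The quadratic form
\begin{equation}\label{eq:form}
\int_\cS f^2\,\frac{\dd S}{\alpha}+\langle\cN_\gamma f,f\rangle
\end{equation}
is equivalent to $|f|_{1/2}^2$, by the trace and Poincar\'e inequalities. It defines a self-adjoint operator $L=1+\alpha\cN_\gamma\geq1$ on $L^2(\cS,\dd S/\alpha)$. We set
\[
[f]_\tau=\|L^\tau f\|_{L^2(\dd S/\alpha)}.
\]

\begin{prop}\label{prop:DN}
\begin{enumerate}
\item For $\frac12\leq\tau\leq s-\frac12$, the operators $\cH_\gamma:H^\tau(\cS)\to H^{\tau+\frac12}(\Omega)$ and $\cN_\gamma:H^\tau(\cS)\to H^{\tau-1}(\cS)$ are uniformly bounded, and uniformly Lipschitz in $\gamma\in H^{s-1}$.
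\item For $0\leq\tau\leq s-1$, we have $D(L^\tau)=H^\tau(\cS)$ and $|f|_\tau\lesssim[f]_\tau\lesssim|f|_\tau$.
\item For $0\leq\tau\leq s-1$, the norms attached to two pairs satisfy
\[
[f]'_\tau\leq(1+C\vartheta)[f]_\tau,\qquad\vartheta:=|\alpha'-\alpha|_{s-\frac32}+\|\gamma'-\gamma\|_{s-1}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Consider the map
\begin{equation}\label{eq:T}
\begin{aligned}
T_\gamma:H^s(\Omega)&\longrightarrow H^{s-2}(\Omega)\times H^{s-\frac12}(\cS)\times H^{s-\frac32}(\cB),\\
u&\longmapsto\big(\dive(\gamma\nabla u),\;u|_\cS,\;\nu\cdot\gamma\nabla u|_\cB\big).
\end{aligned}
\end{equation}
It is a continuous affine function of $\gamma\in H^{s-1}$. For $\gamma=I$ it is invertible, by Theorem~\ref{thm:ell} and a lifting of the Dirichlet datum. By the Neumann series, $T_\gamma^{-1}$ is smooth in $\gamma$ near $I$, with uniform bounds. This proves the first assertion for $\tau=s-\frac12$. For $\tau=\frac12$ it follows from Lax--Milgram, and for the other values by interpolation.

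Next, $L$ is an isomorphism from $H^\tau$ to $H^{\tau-1}$ for $\frac12\leq\tau\leq s-\frac12$, with uniform bounds. Again only the endpoints matter, and $\tau=\frac12$ is Lax--Milgram. For $\tau=s-\frac12$ we may take $\gamma=I$, by the first assertion. If $Lf=h\in H^{s-\frac32}$, then $u=\cH f$ is a weak solution of (N), with data $(h-u)/\alpha$ on $\cS$ and $0$ on $\cB$. By Theorem~\ref{thm:ell}, $u\in H^{r-1}$ implies $u\in H^r$ for $2\leq r\leq s$. Hence $\|u\|_s\lesssim|h|_{s-\frac32}$, as required.

Now choose $\ell\in[s-1,s-\frac12]$ with $2\ell$ an integer. We prove the last two assertions for $\tau=0,\frac12,1,\dots,\ell$. For $\tau=0$ they are clear. For $\tau=\frac12$ they hold because $[f]_{1/2}^2$ is the form \eqref{eq:form}. For $\tau\geq1$ we have $D(L^\tau)=L^{-1}D(L^{\tau-1})$ and $[f]_\tau=[Lf]_{\tau-1}$, which gives the second assertion by induction. The third follows from
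\[
[f]'_\tau\leq[Lf]'_{\tau-1}+[(L'-L)f]'_{\tau-1}\leq(1+C\vartheta)[Lf]_{\tau-1}+C\vartheta|f|_\tau.
\]
Finally, interpolate the identity map between $\tau=0$ and $\tau=\ell$. The equality of norms in (S4) preserves the factor $1+C\vartheta$.
\end{proof}

\subsection{Div-curl problem}

\begin{prop}\label{prop:divcurl}
Let $r\in\{s-1,s-\frac12,s\}$ and $w\in H^r(\Omega;\R^n)$. Then
\[
\|w\|_r\lesssim\|\dive w\|_{r-1}+\|\curl w\|_{r-1}+\|w\cdot\nu\|_{H^{r-1/2}(\cB)}+\beta_r(w)+\|w\|_0,
\]
where $\beta_r(w)=\|w\cdot N\|_{H^{r-1/2}(\cS)}$ if $r=s-1$, and $\beta_r(w)=\|(Dw^TN)^\top\|_{H^{r-3/2}(\cS)}$ otherwise.
\end{prop}

\begin{proof}
By interpolation, we may replace $\|w\|_0$ by $\|w\|_{r-1}$.

Suppose first that the domain is a tangent cone $\cK$ and that $w$ is supported in $B_1$. On a flat face, $(Dw^TN)^\top$ is the tangential gradient of $w\cdot N$. So in all cases the right side controls $|w\cdot\nn|_{r-\frac12}$ on each face. We use the regularized Poincar\'e lemma \cite[\S\S3--4]{CM}: on a bounded convex open set, a closed $2$-form of class $H^{r-1}$ has a primitive in $H^r$, given by a bounded linear operator. This operator depends only on the choice of a ball inside the set, so the bound is uniform in the angle. On $\cK\cap B_2$ we can thus write
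\[
w=z+\nabla\varphi,\qquad\|z\|_r\lesssim\|\curl w\|_{r-1},
\]
where $\varphi\in H^{r+1}$ has mean zero, so that $\|\varphi\|_r\lesssim\|w-z\|_{r-1}$. Let $\chi_1$ be a cutoff supported in $B_2$ and equal to $1$ near $\overline{B_1}$. Since $r\leq s<2s-1<\pi/\overline\omega$, case (N) of Lemma~\ref{lem:model} applies at the level $r+1$. It gives
\[
\|\chi_1\varphi\|_{r+1}\lesssim\|\dive w\|_{r-1}+|w\cdot\nn|_{r-\frac12}+\|z\|_r+\|\varphi\|_r.
\]
As $w=\chi_1z+\nabla(\chi_1\varphi)-\varphi\nabla\chi_1$, the flat case follows.

In general, apply the flat case to $U=\chi\cdot(w\circ\Psi(\eps\,\cdot))$, each Cartesian component being treated as a scalar. In the chart, the coefficients of $\dive$ and $\curl$ are bounded in $H^{s-1}$, and they act on $H^{r-1}$. Those of $\beta_r$ are traces of smooth functions of $D\Psi\in H^{s-1}$, and they act on a boundary space of order at most $s-\frac32$. The coefficient $\nu\circ\Psi$ is the trace of $(\nabla\zeta)\circ\Psi\in H^s$, and it acts on a boundary space of order at most $s-\frac12$. At the origin all of them take their flat values. By (S1) and \eqref{eq:dil}, freezing them costs $o(1)\|U\|_r$ as $\eps\to0$, which we absorb. The commutators with $\chi$ cost $C_\eps\|w\|_{r-1}$. Summing over the cover ends the proof.
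\end{proof}

\section{Quasi-linearization}\label{sec:quasi}

We first define the quantities of Section~\ref{sec:geom} without reference to time. A \emph{state} consists of an $H^s$ surface as in Section~\ref{sec:coord}, and a divergence free field $v\in H^s(\Omega)$ tangent to $\cB$. Define $p$ and $G=\nabla p$ by \eqref{eq:p}. Then define $P$ and $W=\nabla P-Dv^TG$ by \eqref{eq:P}. Both are problems of type (D). On $\cS$ we put
\[
a=-G\cdot N,\qquad f=\tfrac12|G|^2=\tfrac12a^2,\qquad f_1=G\cdot W.
\]

\begin{defn}
A state is \emph{admissible} if $\|v\|_{s-\frac12}<A$ and $a\geq a_0$.
\end{defn}

Fix $s'$ with $\max(1+\frac n2,s-\frac12)<s'<s$. By (S1), $H^{s-\frac32}\cdot H^{s-\frac32}\subset H^{s-2}$ in $\Omega$, and $H^{s'-1}$ acts by multiplication on $H^r$ for $0\leq r\leq s-\frac32$. Note also that $\curl W$ is bilinear in $(Dv,DG)$. For an admissible state, Theorem~\ref{thm:ell} therefore gives, in this order,
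\begin{gather}
\|(Dv)^2\|_{s-2}+\|b_0\|_{s-\frac12}+\|p\|_s+|a|_{s-\frac32}+\|b_1\|_{s-1}\leq C,\label{eq:low}\\
\|(Dv)^2\|_{s-\frac32}+\|\Theta\|_{s-2}+\|\curl W\|_{s-2}+\|W\|_0\lesssim1+\|v\|_{s'},\label{eq:mid}\\
\|P\|_s+\|W\|_{s-1}\lesssim1+\|v\|_s,\qquad\|G\|_{s-\frac12}\leq C(|\eta|_s)(1+\|v\|_s).\label{eq:top}
\end{gather}
The bound on $\|W\|_0$ is the Lax--Milgram estimate for the weak form of \eqref{eq:P}, namely
\begin{equation}\label{eq:weak}
\int_\Omega(W\cdot\nabla\varphi+\Theta\varphi)=\int_\cB b_1\varphi,\qquad\varphi\in H^1(\Omega),\quad\varphi|_\cS=0.
\end{equation}

By a solution we mean one for which $\eta$, and some extension of $v$ to $\R^n$, belong to $C^0_tH^s\cap C^1_tH^{s-1}$. By \eqref{E}, its pressure is in $H^s(\Omega_t)$ and solves \eqref{eq:p}, so it is the function $p$ just defined.

\begin{prop}\label{prop:quasi}
Consider a solution which is admissible on an interval $J$. Let $M\geq1$ satisfy $\|v\|_s+\|G\|_{s-\frac12}\leq M$ on $J$, and assume that $M|J|\leq c$, with $c$ small. Use Lagrangian coordinates based at some $t_0\in J$.
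\begin{enumerate}
\item The coefficients $(\alpha_t,\gamma_t)$ form a pair on $\Omega_{t_0}$, which is $CM$-Lipschitz in $t$ with values in $H^{s-\frac32}\times H^{s-1}$. Let $L_t$ be the associated operator.
\item The map $t\mapsto(\tilde f,\tilde f_1)$ is Lipschitz with values in $H^{s-\frac32}\times H^{s-2}$, and for almost every $t$
\begin{equation}\label{eq:wave}
\partial_t\tilde f=\tilde f_1,\qquad\partial_t\tilde f_1+L_t\tilde f=R,\qquad|R|_{s-\frac32}\lesssim M^2.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Conjugating an extension operator of $\Omega_*$ by $\Phi$, we extend $v$ to $V\in C^0_tH^s(\R^n)$ with $\|V\|_s\lesssim M$. By (S2), its flow satisfies $\|\partial_tX\|_s\lesssim M$ as long as $\|X-\Id\|_s$ is small, hence on all of $J$. Thus $\gamma\in C^1_tH^{s-1}$ and $\|\partial_t\gamma\|_{s-1}\lesssim M$. Moreover, composition with $X^{\pm1}$ is uniformly bounded on all the spaces used below.

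\emph{First derivative of the pressure.}
By \eqref{E}, $\tilde v\in C^0_tH^s\cap C^1_tH^{s-1}$. So $\widetilde{Dv}$ belongs to the algebra $C^0_tH^{s-1}\cap C^1_tH^{s-2}$. With the operator \eqref{eq:T} we get
\[
\tilde p=T_{\gamma}^{-1}\big(-\tr(\widetilde{Dv})^2,\;0,\;j\tilde b_0\big)\in C^1_tH^s.
\]
Hence $\tilde G\in C^1_tH^{s-1}$, which justifies \eqref{eq:comm} and \eqref{eq:P}. By uniqueness for (D), $\Dt p=P$ and $\Dt G=W$. In particular $\tilde f\in C^1_tH^{s-\frac32}$ and $\partial_t\tilde f=\tilde f_1$. Since $\partial_t\alpha=-\partial_N\tilde P$, the first assertion follows from \eqref{eq:alpha}, \eqref{eq:low} and \eqref{eq:top}.

\emph{Second derivative of the pressure.}
The matrix $\widetilde{DG}$ lies in $C^1_tH^{s-2}$ and is bounded in $H^{s-\frac32}$. Since $s-\frac32>\frac n4$, it is continuous in $L^4$. By \eqref{eq:comm}, $\widetilde{Dv}\in C^1_tL^4\cap C^0_tL^\infty$. Therefore $\tilde\Theta\in C^1_tL^2$, and $\Dt\Theta$ is a linear combination of the traces of
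\[
(DG)^2,\qquad Dv\,DW,\qquad(Dv)^2DG,\qquad(Dv)^4.
\]
By (S1), \eqref{eq:low} and \eqref{eq:top}, $\|\Dt\Theta\|_{s-2}\lesssim M^2$. Likewise $\tilde b_1\in C^1_tH^{s-1}$ and $\|\Dt b_1\|_{s-1}\lesssim M$. Once pulled back, \eqref{eq:weak} is thus a coercive problem for $\tilde P$ whose coefficients and data are $C^1$ in time. So $\tilde P\in C^1_tH^1$ and $\tilde W\in C^1_tL^2$. This justifies \eqref{eq:key}, with $q\in H^1$ and $q|_{\cS_t}=f$.

\emph{Elliptic problem for $q$.}
Differentiate \eqref{eq:weak} in time, with $\Dt\varphi=0$. We have $\Dt\nabla\varphi=-Dv^T\nabla\varphi$, and the area element of $\cB_t$ grows at the rate $-\nu\cdot Dv\,\nu$. Using \eqref{eq:key} and setting $Y=(Dv+2Dv^T)W$, we obtain
\[
\int_{\Omega_t}\big((\nabla q-Y)\cdot\nabla\varphi+\varphi\,\Dt\Theta\big)=\int_{\cB_t}(\Dt b_1-b_1\,\nu\cdot Dv\,\nu)\varphi.
\]
In other words, $q-\cH f$ is the weak solution of (D) with data
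\[
F=\dive Y+\Dt\Theta,\qquad h=Y\cdot\nu+\Dt b_1-b_1\,\nu\cdot Dv\,\nu.
\]
As $\|Y\|_{s-1}\lesssim M^2$, Theorem~\ref{thm:ell} gives $\|q-\cH f\|_s\lesssim M^2$.

\emph{Equation on $f$.}
By \eqref{eq:key}, we have in $\Omega_t$
\[
\Dt(G\cdot W)=G\cdot\nabla\cH f+R_0,\qquad R_0:=|W|^2-2G\cdot Dv^TW+G\cdot\nabla(q-\cH f),
\]
and $\|R_0\|_{s-1}\lesssim M^2$. Since $|f|_{s-1}\lesssim M$, Proposition~\ref{prop:DN} shows that $\Dt(G\cdot W)$ is bounded in $H^{s-\frac32}(\Omega_t)$. Hence $\tilde G\cdot\tilde W$ is Lipschitz in time with values in $H^{s-\frac32}$, and we may take traces because $s>2$. On $\cS_t$ we have $G\cdot\nabla\cH f=-a\cN f$, which pulls back to $-\alpha\cN_\gamma\tilde f$ by \eqref{eq:pull} and \eqref{eq:alpha}. This is \eqref{eq:wave}, with $R=\tilde f+\tilde R_0|_{\cS_{t_0}}$.
\end{proof}

\section{The energy}\label{sec:energy}

For an admissible state, $(a,I)$ is a pair by \eqref{eq:low}. With $L=1+a\cN$, we define
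\begin{equation}\label{eq:energy}
E=\int_\cS\Big(\big|L^{s-1}f\big|^2+\big|L^{s-\frac32}f_1\big|^2\Big)\frac{\dd S}{a}+\|\curl v\|_{s-1}^2.
\end{equation}

\begin{prop}\label{prop:control}
The energy of an admissible state is finite, and bounded in terms of $|\eta|_s$ and $\|v\|_s$. Conversely,
\[
|\eta|_s+\|v\|_s+\|G\|_{s-\frac12}\lesssim(1+E)^{1/2}.
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:DN}, $E$ is comparable to $|f|_{s-1}^2+|f_1|_{s-\frac32}^2+\|\curl v\|_{s-1}^2$. The first assertion then follows from \eqref{eq:top}.

On $\cS$ we have $G=-aN$, and $\nabla P$ is normal. Therefore
\[
W\cdot N=-\frac{f_1}{a},\qquad(Dv^TN)^\top=\frac{W^\top}{a},\qquad(DG^TN)^\top=-\frac{\nabla^\top f}{a}.
\]
The factors $1/a$ and $N$ are bounded in the algebra $H^{s-\frac32}(\cS)$. On $\cB$, the normal components of $W$, $v$ and $G$ are $b_1$, $0$ and $b_0$. We apply Proposition~\ref{prop:divcurl} to these three fields, which have the required regularity by \eqref{eq:top}. With \eqref{eq:low} and \eqref{eq:mid}, this gives
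\begin{align*}
\|W\|_{s-1}&\lesssim1+|f_1|_{s-\frac32}+\|v\|_{s'},\\
\|v\|_s&\lesssim1+\|\curl v\|_{s-1}+\|W\|_{s-1},\\
\|G\|_{s-\frac12}&\lesssim1+|f|_{s-1}+\|v\|_{s'}.
\end{align*}
Since $\|v\|_{s'}\leq\eps\|v\|_s+C_\eps A$ for every $\eps>0$, the bounds on $v$ and $G$ follow.

For the surface, differentiate $p(\phi(x,\eta(x)))=0$ in local coordinates on $\cS_*$:
\[
\partial_i\eta=-\frac{(G\circ\Phi)\cdot(\partial_{x_i}\phi)(x,\eta)}{(G\circ\Phi)\cdot(\partial_z\phi)(x,\eta)}.
\]
The denominator has modulus $a|Z\cdot N|\geq c$. The right side is thus a smooth function of $x$, $\eta$ and $G\circ\Phi$, all of which are bounded by $C$. By (S1), $|\nabla\eta|_{s-1}\lesssim1+|\eta|_{s-1}+|G|_{s-1}\lesssim1+\|G\|_{s-\frac12}$.
\end{proof}

\begin{prop}\label{prop:evol}
On any compact time interval on which a solution is admissible, $E$ is Lipschitz, and
\begin{equation}\label{eq:dE}
\Big|\frac{\mathrm dE}{\mathrm dt}\Big|\leq C(1+E)^{3/2}\qquad\text{almost everywhere.}
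\end{equation}
Moreover, consider a solution with $\underline\omega\leq\omega\leq\overline\omega$ and $a\geq a_0$ at all times, such that for some $\kappa>0$
\[
|\eta(0)|_{s-\frac12}\leq\delta-\kappa,\qquad\|v(0)\|_{s-\frac12}\leq A-\kappa.
\]
Then it is admissible for $0\leq t\leq T$, where $T>0$ depends only on $|\eta(0)|_s$, $\|v(0)\|_s$, $\kappa$ and the parameters fixed in Section~\ref{sec:coord}.
\end{prop}

If $\Lambda_*$ is chosen around $\cS_0$ as in Section~\ref{sec:coord}, and $A\geq\|v(0)\|_{s-\frac12}+\delta$, we can take $\kappa=\delta/2$. Theorem~\ref{thm:main} is therefore contained in these two propositions.

\begin{proof}
By Proposition~\ref{prop:control}, $E$ is bounded on the interval. For a subinterval $J$, put $M=C(1+\sup_JE)^{1/2}$ with $C$ large. If $J$ is short, Proposition~\ref{prop:quasi} applies. We show that $E$ is $CM^3$-Lipschitz on $J$. Then $E$ is continuous, and \eqref{eq:dE} follows by shrinking $J$ to a point.

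\emph{Evolution of the curl.}
Let $0\leq r\leq s$, and suppose that $\|u\|_r\leq K$ and $\|\Dt u\|_r\leq MK$ on $J$. Take the extension of $u(t)$ of least norm. Transport it by $V$, with an extension of $\Dt u$ as source. The result at time $t'$ extends $u(t')$. By (S3), and by symmetry in $t$ and $t'$,
\begin{equation}\label{eq:transport}
\big|\,\|u(t')\|_{H^r(\Omega_{t'})}-\|u(t)\|_{H^r(\Omega_t)}\big|\lesssim MK|t'-t|.
\end{equation}
By \eqref{eq:comm}, $\mu=\curl v$ satisfies $\Dt\mu=-\mu\,Dv-Dv^T\mu$. So \eqref{eq:transport} applies with $r=s-1$ and $K=CM$, and $\|\mu\|_{s-1}^2$ is $CM^3$-Lipschitz.

\emph{Evolution of the surface energy.}
By \eqref{eq:pull} and \eqref{eq:alpha}, composition with $X_t$ is unitary from $L^2(\cS_t,\dd S/a)$ to $L^2(\cS_{t_0},\dd S/\alpha_t)$, and it carries the form of $1+a\cN$ to that of $L_t$. The integral in \eqref{eq:energy} is therefore
\[
[\tilde f]_{s-1,t}^2+[\tilde f_1]_{s-\frac32,t}^2,
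\]
where $[\,\cdot\,]_{\tau,t}$ denotes the norms of the pair $(\alpha_t,\gamma_t)$. To differentiate it at the available regularity, we regularize. For $\eps>0$ and $\tau\in\{s-1,s-\frac32\}$, let
\[
Q_{\tau,t}(u):=\big[(1+\eps L_t)^{-\frac12}u\big]_{\tau,t}^2
=\min_{u=u_0+u_1}\Big([u_0]_{\tau,t}^2+\eps^{-1}[u_1]_{\tau-\frac12,t}^2\Big).
\]
The equality follows from the spectral theorem. This is a bounded quadratic form on $H^{\tau-\frac12}$, and we use the same letter for its bilinear form. The second expression, with Propositions~\ref{prop:DN} and~\ref{prop:quasi}, shows that
\[
Q_{\tau,t'}(u)\leq(1+CM|t'-t|)\,Q_{\tau,t}(u),
\]
uniformly in $\eps$. Hence $E_\eps(t)=Q_{s-1,t}(\tilde f)+Q_{s-\frac32,t}(\tilde f_1)$ is Lipschitz. By \eqref{eq:wave}, for almost every $t$,
\[
E_\eps'=2Q_{s-1,t}(\tilde f,\tilde f_1)-2Q_{s-\frac32,t}(L_t\tilde f,\tilde f_1)+2Q_{s-\frac32,t}(R,\tilde f_1)+O(ME_\eps).
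\]
The first two terms cancel exactly, since $L_t$ is self-adjoint. The third is at most $C|R|_{s-\frac32}|\tilde f_1|_{s-\frac32}\lesssim M^3$ in modulus, and $E_\eps\leq E\leq M^2$. So $E_\eps$ is $CM^3$-Lipschitz. As $\eps\to0$ it increases to the integral in \eqref{eq:energy}, which is therefore $CM^3$-Lipschitz too. This proves \eqref{eq:dE}.

\emph{Control neighborhoods.}
Put $M_0=(1+E(0))^{1/2}$, which Proposition~\ref{prop:control} bounds in terms of the initial norms. As long as the solution is admissible and $t\leq c/M_0$, \eqref{eq:dE} gives $1+E(t)\leq4M_0^2$. Apply \eqref{eq:transport} to $u=v$, with $r=s-\frac12$ and $K=C$, using $\Dt v=-G-ge_n$. We get
\[
\|v(t)\|_{s-\frac12}\leq\|v(0)\|_{s-\frac12}+CM_0t.
\]
The same argument with a larger $A$ shows that this norm is continuous in $t$ as long as $\cS_t\in\Lambda_*$. Next, $\partial_t\eta=(v\cdot N)/(Z\cdot N)$ is bounded by $C$, and $|\eta|_s\lesssim M_0$. By interpolation between $L^2$ and $H^s$,
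\[
|\eta(t)-\eta(0)|_{s-\frac12}\leq CM_0\,t^{1/(2s)}.
\]
Choose $T\leq c/M_0$ such that both increments are at most $\kappa/2$. By continuity, the solution cannot cease to be admissible before time $T$.
\end{proof}

\end{document}
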